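\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The wobbly divisor in rank three, and wobbly classes in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vector bundle on a curve of genus $g \geq 2$ is wobbly if it carries a nonzero nilpotent Higgs field. We determine all irreducible components of the wobbly divisor in rank three, for every curve and every degree. They are indexed by lattice points in an interval and in a pentagon. The main step uses secant planes in a space of extensions to exclude the nilpotent pencils that cannot be triangularised. In every rank $n \geq 3$ we also compute the classes in the Picard group of the components defined by Higgs fields of rank one.
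\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g \geq 2$ with canonical bundle $K$. A vector bundle $E$ on $C$ is \emph{very stable} if the only nilpotent Higgs field $\phi : E \to E \otimes K$ is zero, and \emph{wobbly} otherwise. Laumon \cite{Laumon} proved that the general bundle is very stable. Among stable bundles, the wobbly ones are those at which the Hitchin map fails to be proper on the cotangent space \cite{PaulyPeon}. They form the divisor along which Hecke eigensheaves can be singular, and a description of this divisor is an input to the approach of Donagi and Pantev to the geometric Langlands correspondence (see \cite{DonagiPantev}, \cite{DPS}, and also \cite{HauselHitchin}).

In rank two, Pal and Pauly \cite{PalPauly} found the irreducible components of the wobbly divisor and their classes. In higher rank, Drinfeld's prediction that the wobbly locus has pure codimension one is treated by Pal \cite{Pal} and, for the locus associated to fixed points of length two, by Pe\'on-Nieto \cite{Peon}. To our knowledge, the components have not been listed in any rank $n \geq 3$. The components of the global nilpotent cone are known \cite{Laumon}, \cite{Bozec}, so the problem is to decide which of them project onto divisors. This paper solves that problem in rank three.

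Write $\Bun_{n,d}$ for the stack of bundles of rank $n$ and degree $d$, and $\chi(A,B) = \dim \Hom(A,B) - \dim \Ext^1(A,B)$. Two families of closed substacks are needed. If $\phi^2 = 0$, put
\[
s = \rk \phi, \qquad x = \chi(E, \im \phi),
\]
and let $Z(s,x) \subset \Bun_{n,d}$ be the closure of the locus of bundles with such a field. If $n = 3$, $\phi^3 = 0$ and $\phi^2 \neq 0$, then $\phi$ induces nonzero maps $L_{i+1} \to L_i \otimes K$ between the line bundles $L_i = \ker \phi^i / \ker \phi^{i-1}$. Let $\delta_1, \delta_2$ be the numbers of zeros of these maps, and let $Z_{\delta_1,\delta_2} \subset \Bun_{3,d}$ be the closure of the corresponding locus.

\begin{theorem}[Theorem \ref{thm:components}]\label{thm:components-intro}
The irreducible components of the wobbly locus in the moduli space of stable bundles of rank three and degree $d$ are the stable parts of the following pairwise distinct divisors:
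\begin{enumerate}
\item $Z(1,x)$, where $x \equiv -d \pmod 3$ and $|x| \leq g$;
\item $Z_{\delta_1,\delta_2}$, where $\delta_1, \delta_2 \geq 0$, $\delta_1 - \delta_2 \equiv d \pmod 3$ and
\begin{equation}\label{eqn:pentagon}
2\delta_1 + \delta_2 \leq 4g-4, \qquad \delta_1 + 2\delta_2 \leq 4g-4, \qquad 2\delta_1 + 2\delta_2 \leq 5g-4 .
\end{equation}
\end{enumerate}
\end{theorem}

The number of components is therefore $\frac{7}{8} g^2 + O(g)$. The theorem follows from an exact formula for the codimension of the image of each component of the nilpotent cone. Write $m_+ = \max\{m,0\}$.

\begin{theorem}[Theorems \ref{thm:square-zero} and \ref{thm:regular}]\label{thm:codim-intro}
Whenever the loci are nonempty,
\begin{align*}
\codim Z_{\delta_1,\delta_2} & = \max \{ 1, \ \delta_1 + \delta_2 - 3g + 5 + (\delta_1 - g)_+ + (\delta_2 - g)_+ \} && \text{in rank three,} \\
\codim Z(s,x) & = \max \{ 1, \ |x| - s^2(g-1) \} && \text{in every rank.}
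\end{align*}
\end{theorem}

\begin{remark}
The loci $Z(s,x)$ are the subject of \cite{Peon}, and no priority is claimed for the range in which they are divisors. A short proof of the second formula is included since both of the other theorems use it. The first formula involves a difficulty which is absent in rank two. A pencil of nilpotent $3 \times 3$ matrices need not preserve a flag, so the flag of kernels could move while the bundle stays fixed. We show that this would force an extension class onto a union of secant planes which is too small to fill the space of extensions.
\end{remark}

The last result concerns divisor classes. Let $SU_C(n,\xi)$ be the moduli space of semistable bundles of rank $n$ with determinant $\xi \in \Pic^d(C)$, and let $\Theta$ be the ample generator of its Picard group.

\begin{theorem}[Theorem \ref{thm:class}]\label{thm:class-intro}
Let $n \geq 3$, $x \equiv -d \pmod n$ and $|x| \leq g$. The reduced divisor defined by $Z(1,x)$ on $SU_C(n,\xi)$ has class
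\[
\gcd(n,d) \, n^{g-1} \binom{2g}{g+x} \, \Theta .
\]
\end{theorem}

Two parts of the general problem are not settled here: the components with $\phi^2 \neq 0$ in rank $n \geq 4$, and the classes of the components with $\rk \phi \geq 2$.

{\bf Organisation of the paper.} Section \ref{sec:background} collects the known results that are used. Section \ref{sec:square-zero} treats fields of square zero. The secant argument is in Section \ref{sec:secant}, and it is applied in Section \ref{sec:classification} to finish the classification in rank three. The classes are computed in Section \ref{sec:classes}.

\section{Background and notation}\label{sec:background}

All dimensions are dimensions of stacks, and a property holds at a \emph{general} point if it holds on a dense open substack. We abbreviate $A \otimes K$ to $AK$. For coherent sheaves $A, B$ on $C$, Serre duality gives $\Ext^1(A,B)^* = \Hom(B,AK)$. If both have positive rank, then
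\begin{equation}\label{eqn:RR}
\chi(A,B) = \rk A \cdot \rk B \cdot \big( \mu(B) - \mu(A) - (g-1) \big),
\end{equation}
where $\mu$ is the slope.

\subsection{General sheaves and extensions}\label{subsec:general}

The following three facts are used repeatedly.

\begin{enumerate}
\item[(E)] The stack $\Coh$ of coherent sheaves with the rank and degree of $A$ is smooth and irreducible of dimension $-\chi(A,A)$. The stack of extensions $0 \to A \to F \to B \to 0$ is a vector bundle stack of relative dimension $-\chi(B,A)$ over the stack of pairs $(A,B)$ (see \cite[Sec. 3]{GHS}). In particular it is smooth and irreducible.

\item[(H)] If $(A,B)$ is a general pair of bundles and $\chi(A,B) \geq 0$, then $\Ext^1(A,B) = 0$. This is Hirschowitz's theorem (see \cite[Thm. 1.2]{RussoTeixidor}).

\item[(L)] A general bundle of any given rank and degree is very stable \cite{Laumon}.
\end{enumerate}

\subsection{The nilpotent cone}\label{subsec:cone}

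Let $\Lambda \subset T^* \Bun_{n,d}$ be the stack of pairs $(E,\phi)$ with $\phi$ nilpotent. Laumon \cite{Laumon} proved that $\Lambda$ is a closed conic Lagrangian substack. Fixing the ranks and degrees of all the sheaves $\ker \phi^k$ divides $\Lambda$ into \emph{strata}, which we give the reduced structure. Each nonempty stratum is irreducible of dimension $n^2(g-1)$, and the closures of the strata are the irreducible components of $\Lambda$ (see \cite{Laumon}, \cite{Bozec}). On a stratum the cokernels of the $\phi^k$ are flat, so the kernels form families of subbundles.

The next lemma is standard. It turns the classification into the computation of the dimension of a vector space.

\begin{lemma}\label{lem:conormal}
Let $\Sigma$ be a stratum and let $Z$ be the closure of its image in $\Bun_{n,d}$.
\begin{enumerate}
\item The fibre of $\overline{\Sigma}$ over a general $E \in Z$ is a linear subspace of $H^0(\End E \otimes K)$ of dimension $\codim Z$. Different strata give different $Z$.
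\item If $n \geq 3$, then the irreducible components of the stable wobbly locus are the stable parts of those $Z$ which have codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible closed conic Lagrangian in the cotangent bundle of a smooth variety is the conormal variety of its image. Applying this on a smooth atlas gives (1).

Over the stable locus, the trace free Higgs fields form a vector bundle of rank $r = (n^2-1)(g-1)$. On each fibre, nilpotency is the vanishing of the $r$ homogeneous polynomials that define the Hitchin map. The wobbly locus is thus locally the zero set of a resultant, which is nonzero by (L), and so it has pure codimension one. Finally, by (E), the bundles that are extensions of $B$ by $A$ with $\mu(A) \geq \mu(B)$ have codimension at least $-\chi(A,B) \geq (n-1)(g-1) \geq 2$. Hence every divisor meets the stable locus.
\end{proof}

\section{Higgs fields of square zero}\label{sec:square-zero}

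Let $\phi^2 = 0$ and $\rk \phi = s \geq 1$. Put
\[
N = \ker \phi, \qquad Q = E/N, \qquad I = Q K^{-1} .
\]
The field $\phi$ is equivalent to an injection $b : Q \to NK$, which we also view as an injection $f : I \to N$. Its cokernel $U = N/I$ has rank $n - 2s$.

Let $\mathcal{P}$ be the stack of triples $(I,N,f)$ with these ranks and degrees and with $f$ injective. Let $\Sigma(s,x) \to \mathcal{P}$ be the stack obtained by adding an extension $0 \to N \to E \to Q \to 0$. By (E) both stacks are smooth and irreducible, and the points of $\Sigma(s,x)$ are those of a stratum of $\Lambda$. Additivity of $\chi$ and Serre duality give
\begin{equation}\label{eqn:numerics}
\begin{gathered}
x = n \deg Q - sd - ns(g-1), \qquad \chi(I,U) = -x, \qquad \chi(I,N) = -x - s^2(g-1), \\
\dim \mathcal{P} = -\chi(I,I) - \chi(N,N) + \chi(I,N) .
\end{gathered}
\end{equation}
If $n > 2s$ then every $x \equiv -sd \pmod n$ occurs. If $n = 2s$ then $U$ is torsion and $x \leq 0$.

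When $n > 2s$, the general $U$ is locally free. Passing to $(E^*, \phi^T)$ then replaces $Q$ by $I^*$, and $x$ by $\chi(I,E) = -x$. It therefore suffices to treat $x \leq 0$, which is assumed in the next three lemmas.

\begin{lemma}\label{lem:general-triple}
At a general point of $\mathcal{P}$, the bundles $I$, $Q$ and $N$ are very stable, and $\Hom(U,Q) = 0$.
\end{lemma}

\begin{proof}
The pair $(I,U)$ is general, so $I$ and $Q$ are very stable by (L). We have $\Ext^1(I,U) = 0$, either because $U$ is torsion or by (H), and this space is dual to $\Hom(U,Q)$. It is also the obstruction space for the relative Quot scheme $(I,N,f) \mapsto N$. This morphism is therefore smooth at a general point, so $N$ is general and (L) applies to it.
\end{proof}

We first count the fields with a fixed kernel. The proof combines the Petri map with the usual dimension count for maps of nonmaximal rank (compare \cite{RussoTeixidor}).

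\begin{lemma}\label{lem:hom}
At a general point of $\mathcal{P}$ we have $\dim \Hom(I,N) = \max \{ 1, \chi(I,N) \}$.
\end{lemma}

\begin{proof}
Work on a dense open substack where Lemma \ref{lem:general-triple} holds and $H = \Hom(I,N)$ has constant dimension. Put $H' = \Hom(N,IK) = \Ext^1(I,N)^*$. If the statement fails, then $\dim H \geq 2$ and $H' \neq 0$.

For $f' \in H$ define
\[
\rho_{f'} : \Ext^1(I,I) \oplus \Ext^1(N,N) \to \Ext^1(I,N), \qquad (\alpha, \beta) \mapsto \beta f' - f' \alpha .
\]
Its kernel consists of the first order deformations of $(I,N)$ to which $f'$ extends. As $\mathcal{P}$ is smooth and $\dim H$ is constant, $f'$ extends along every deformation of $(I,N,f)$. Thus $\ker \rho_f \subset \ker \rho_{f'}$. Dually, for each $\gamma \in H'$ there is $\gamma' \in H'$ with $f' \gamma = f \gamma'$ and $\gamma f' = \gamma' f$. It is unique because $f$ is injective. An eigenvector of the linear map $\gamma \mapsto \gamma'$, with eigenvalue $\lambda$, shows that $f' - \lambda f$ lies in the closed cone
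\[
H_0 = \{ f_0 \in H \mid f_0 \gamma = 0 \text{ and } \gamma f_0 = 0 \text{ for some } 0 \neq \gamma \in H' \} .
\]
Since $f'$ was arbitrary, $\dim H_0 \geq \dim H - 1 \geq 1$. The triples $(I,N,f_0)$ with $0 \neq f_0 \in H_0$ therefore form a family of dimension at least $\dim \mathcal{P} - 1$. We can keep this bound while fixing the ranks and degrees of
\[
A = \ker f_0, \qquad G = \im f_0, \qquad B = N/G .
\]
All three have positive rank, since $f_0$ is nonzero and not injective and $\rk N \geq \rk I$. Moreover $\gamma$ defines a nonzero map $B \to AK$, so $\Ext^1(A,B) \neq 0$ throughout the family.

A nonzero map $G \to AK$ would give a nonzero field of square zero on $I$, and a nonzero map $B \to GK$ would give one on $N$. Hence $\chi(A,G) \geq 0$ and $\chi(G,B) \geq 0$. By \eqref{eqn:RR} we obtain $\mu(B) - \mu(A) \geq 2g-2$, and so $\chi(A,B) \geq 1$.

On the other hand, by (E), the stack of all triples $(I,N,f_0)$ with these invariants is irreducible of dimension
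\[
-\chi(A,A) - \chi(G,G) - \chi(B,B) - \chi(G,A) - \chi(B,G) = \dim \mathcal{P} - \chi(A,B) .
\]
It follows that $\chi(A,B) = 1$ and that our family is dense in this stack. The family then contains a general pair $(A,B)$, for which $\Ext^1(A,B) = 0$ by (H). This is a contradiction.
\end{proof}

The next lemma shows that the kernel cannot move.

\begin{lemma}\label{lem:hessian}
At a general point of $\Sigma(s,x)$, the tangent space to the fibre of $\Sigma(s,x) \to \Bun_{n,d}$ is $\Hom(Q,NK)$.
\end{lemma}

\begin{proof}
Fix a general point of $\mathcal{P}$ and let $e \in \Ext^1(Q,N)$ be the class of $E$. A first order motion of $N$ inside $E$ is an element $u \in \Hom(N,Q)$. It deforms $N$ by $eu$ and $Q$ by $-ue$. Thus $b$ extends along it if and only if $eub + bue = 0$ in $\Ext^1(Q,NK) = \Hom(N,Q)^*$. This says that $u$ is in the radical of the symmetric form
\[
(u,v) \mapsto \langle e, ubv + vbu \rangle ,
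\]
where the pairing is Serre duality with $\Hom(N,QK)$.

As $e$ varies, these forms give a linear system of quadrics with base locus $\{ ubu = 0 \}$. If $ubu = 0$, then $ub$ is a Higgs field of square zero on $Q$. Lemma \ref{lem:general-triple} gives $ub = 0$. Hence $u$ factors through $U$, and the same lemma gives $u = 0$. The system therefore has no base points, and its general member is nondegenerate by Bertini's theorem. So for general $e$ every tangent vector to the fibre has $u = 0$, and is a variation of $b$ alone.
\end{proof}

\begin{theorem}\label{thm:square-zero}
If $Z(s,x)$ is nonempty, then its codimension is $\max \{ 1, |x| - s^2(g-1) \}$.
\end{theorem}

\begin{proof}
We may assume $x \leq 0$. The fibre through a general point contains an open subset of $\Hom(Q,NK) = \Hom(I,N)$, and it has that dimension by Lemma \ref{lem:hessian}. Now apply Lemma \ref{lem:hom}, \eqref{eqn:numerics} and Lemma \ref{lem:conormal}.
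\end{proof}

\section{Nilpotent pencils and secant planes}\label{sec:secant}

In this section and the next, $n = 3$ and $\phi$ is nilpotent with $\phi^2 \neq 0$. Put $N_i = \ker \phi^i$ and $L_i = N_i / N_{i-1}$. For $i = 1,2$, let $D_i$ be the divisor of the induced map $\phi_i : L_{i+1} \to L_i K$, and write
\[
\delta_i = \deg D_i, \qquad D = D_1 + D_2, \qquad \delta = \delta_1 + \delta_2 .
\]
Then $d = 3 \deg L_2 + \delta_1 - \delta_2$. Direct sums of line bundles show that every pair $\delta_1, \delta_2 \geq 0$ with $\delta_1 - \delta_2 \equiv d \pmod 3$ occurs. The corresponding stratum is denoted by $\Sigma_{\delta_1,\delta_2}$. Transposition exchanges $\delta_1$ and $\delta_2$.

\subsection{The extension classes}

The map $\phi_i$ identifies $L_{i+1}^{-1} L_i$ with $K^{-1}(D_i)$. Let $e_i \in H^1(K^{-1}(D_i))$ be the class of the extension $N_{i+1}/N_{i-1}$. Let $\mathfrak{n} \subset \End E$ be the subbundle of endomorphisms that send each $N_i$ into $N_{i-1}$. There is an exact sequence
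\begin{equation}\label{eqn:nilradical}
0 \to K^{-1}(D) \to \mathfrak{n} K \to \mathcal{O}(D_1) \oplus \mathcal{O}(D_2) \to 0 .
\end{equation}
If sections of $\mathcal{O}(D_i)$ are viewed as rational functions, then $\phi$ maps to $(1,1)$, and the connecting map is, up to sign,
\begin{equation}\label{eqn:connecting}
(f_1, f_2) \mapsto f_2 e_1 - f_1 e_2 \in H^1(K^{-1}(D)) .
\end{equation}

\begin{lemma}\label{lem:parameters}
Let $D_1, D_2$ be disjoint effective divisors of degrees $\delta_1, \delta_2$. The pairs $(e_1,e_2)$ that occur with these divisors in $\Sigma_{\delta_1,\delta_2}$ are exactly the images of the classes $\nu \in H^1(K^{-1})$. In particular, every $e_1$ occurs.
\end{lemma}

\begin{proof}
As $H^2$ vanishes on a curve, any pair $(e_1,e_2)$ comes from a filtered bundle. By \eqref{eqn:connecting}, the section $(1,1)$ lifts to a Higgs field if and only if $e_1$ and $e_2$ have the same image in $H^1(K^{-1}(D))$. The first claim now follows from the exact sequence
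\[
0 \to K^{-1} \to K^{-1}(D_1) \oplus K^{-1}(D_2) \to K^{-1}(D) \to 0 .
\]
The second holds because $H^1(K^{-1}) \to H^1(K^{-1}(D_1))$ is surjective.
\end{proof}

\begin{definition}
The \emph{secant plane} of an effective divisor $A$ is
\[
\Pi_A = \ker \big( H^1(K^{-1}(D_1)) \to H^1(K^{-1}(D_1 + A)) \big) .
\]
\end{definition}

This vector space has dimension at most $\deg A$. The inclusion $L_2(-A) \subset L_2$ lifts to $N_2$ if and only if $e_1 \in \Pi_A$. This is the secant criterion of Lange and Narasimhan \cite{LangeNarasimhan}.

\subsection{Pencils that do not preserve the flag}

A nilpotent pencil through $\phi$ that leaves $\mathfrak{n}$ produces a meromorphic splitting of $N_2$. The following lemma bounds its poles.

\begin{lemma}\label{lem:pencil}
Suppose that $D$ is reduced. Let $\psi \notin H^0(\mathfrak{n} K)$ be a Higgs field such that every linear combination of $\phi$ and $\psi$ is nilpotent. Then there are effective divisors $A$ and $R$ with
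\[
e_1 \in \Pi_A, \qquad \deg R = 4g - 4 - \delta, \qquad 3A \leq R + 2 D_2 .
\]
\end{lemma}

\begin{proof}
Trivialise $K$ near a point $p$. One of $\phi_1, \phi_2$ is a unit at $p$, so there is a local frame $u_1, u_2, u_3$ of $E$, adapted to the flag, with $\phi u_2 = \phi_1 u_1$ and $\phi u_3 = \phi_2 u_2$. In the meromorphic frame
\[
v_1 = \phi_1 \phi_2 u_1, \qquad v_2 = \phi_2 u_2, \qquad v_3 = u_3
\]
the field $\phi$ is the standard Jordan block. Let $(\psi_{ij})$ be the matrix of $\psi$ in this frame.

Nilpotency of the pencil gives
\[
\tr \psi = \tr \phi\psi = \tr \psi^2 = \tr \phi^2 \psi = \tr \phi \psi^2 = \det \psi = 0 .
\]
The equations $\tr \phi^2 \psi = \tr \phi \psi = 0$ say that $\psi_{31} = 0$ and $\psi_{21} = -\psi_{32}$. Put $w = \psi_{21}$. If $w = 0$ then $\psi$ is upper triangular and nilpotent, so it lies in $H^0(\mathfrak{n} K)$. Hence $w \neq 0$.

Next, $\tr \phi \psi^2 = w (\psi_{11} - \psi_{33})$. The diagonal of $\psi$ is therefore $(wa, -2wa, wa)$ for some meromorphic function $a$. The equation $\tr \psi^2 = 0$ becomes $\psi_{23} - \psi_{12} = 3 w a^2$, and then $\det \psi = w^2 (w a^3 - \psi_{13})$. We conclude that
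\begin{equation}\label{eqn:normal-form}
\psi = \begin{pmatrix} wa & \psi_{12} & w a^3 \\ w & -2wa & \psi_{23} \\ 0 & -w & wa \end{pmatrix} .
\end{equation}

The entry $w$ is a global quadratic differential, namely the composite $L_1 \to L_2 K \to L_1 K^2$ induced by $\psi$ and $\phi_1$. Its negative is the composite $L_2 \to L_3 K \to L_2 K^2$ induced by $\psi$ and $\phi_2$. So its divisor is $D + R$ with $R$ effective of degree $4g-4-\delta$.

By \eqref{eqn:normal-form}, the line subbundle of $N_2$ determined by $\psi(N_1)$ is generically spanned by $u_2 + \phi_1 a u_1$. It is a lift of $L_2(-A)$, where $A$ is locally the polar divisor of $\phi_1 a$. Thus $e_1 \in \Pi_A$.

Finally, the coefficient of $u_1$ in $\psi u_3$ is $\phi_1 \phi_2 w a^3$, and it is regular at $p$. Writing multiplicities at $p$ as subscripts, we get
\[
3 \ord_p (\phi_1 a) \geq 3 (D_1)_p - R_p - 2 D_p \geq - R_p - 2 (D_2)_p .
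\]
This is the required bound on $A$.
\end{proof}

The factor $3$ in this bound is what makes the following dimension count work.

\begin{proposition}\label{prop:flag-rigid}
Let $(E,\phi)$ be a general point of $\Sigma_{\delta_1,\delta_2}$. Then the fibre of $\overline{\Sigma}_{\delta_1,\delta_2}$ over $E$ is $H^0(\mathfrak{n} K)$.
\end{proposition}

\begin{proof}
After transposing we may assume that $\delta_1 \leq \delta_2$. By Lemma \ref{lem:parameters} and the irreducibility of the stratum, the triple $(D_1,D_2,e_1)$ is general. In particular, $D$ is reduced.

By Lemma \ref{lem:conormal} the fibre is a linear space of nilpotent fields. It contains $H^0(\mathfrak{n} K)$, since a general section of $\mathfrak{n} K$ has the same kernels as $\phi$. Suppose that it is larger, and take $A$ and $R$ from Lemma \ref{lem:pencil}.

Write $A = A' + A''$, with $A''$ supported on $D_2$ and $A'$ disjoint from $D_2$. Away from $D_2$ we have $A_p \leq R_p/3$. At a point of $D_2$ we have
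\[
A_p \leq \left\lfloor \frac{R_p + 2}{3} \right\rfloor \leq \frac{2 R_p + 1}{3} .
\]
Summing over $p$ and using $\delta_1 \leq \delta_2$ gives
\begin{equation}\label{eqn:secant-count}
2 \deg A' + \deg A'' \leq \frac{2 \deg R + \delta_2}{3} = \frac{8g - 8 - 2\delta_1 - \delta_2}{3} < 3g - 3 - \delta_1 .
\end{equation}
For fixed $D_1$ and $D_2$, there are finitely many choices of $A''$, and $A'$ depends on $\deg A'$ parameters. The union of the planes $\Pi_A$ satisfying \eqref{eqn:secant-count} therefore has dimension less than $3g-3-\delta_1 \leq h^1(K^{-1}(D_1))$. These unions form a constructible family over the pairs $(D_1,D_2)$, so they do not contain a general $(D_1,D_2,e_1)$. This contradicts $e_1 \in \Pi_A$.
\end{proof}

\section{Classification of the components in rank three}\label{sec:classification}

It remains to compute the cohomology of \eqref{eqn:nilradical} at a general point.

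\begin{theorem}\label{thm:regular}
For all $\delta_1, \delta_2 \geq 0$ with $\delta_1 - \delta_2 \equiv d \pmod 3$,
\[
\codim Z_{\delta_1,\delta_2} = \max \{ 1, \ \delta - 3g + 5 + (\delta_1 - g)_+ + (\delta_2 - g)_+ \} .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:conormal} and Proposition \ref{prop:flag-rigid}, the codimension is the general value of $h^0(\mathfrak{n} K)$. General points impose independent conditions on a linear system, so for general $D_1, D_2$ we have
\[
h^0(\mathcal{O}(D_i)) = 1 + (\delta_i - g)_+, \quad h^0(K^{-1}(D)) = (\delta - 3g + 3)_+, \quad h^1(K^{-1}(D)) = (3g - 3 - \delta)_+ .
\]
Let $F = H^0(\mathcal{O}(D_1)) + H^0(\mathcal{O}(D_2))$ inside the function field of $C$. The two summands meet in the constants, so $\dim F = 1 + (\delta_1 - g)_+ + (\delta_2 - g)_+$.

Let $(e_1,e_2)$ come from $\nu \in H^1(K^{-1})$ as in Lemma \ref{lem:parameters}. The connecting map \eqref{eqn:connecting} is the composite of the surjection $(f_1,f_2) \mapsto f_2 - f_1$ onto $F$, whose kernel is a line, with
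\[
m_\nu : F \to H^1(K^{-1}(D)) = H^0(K^2(-D))^*, \qquad m_\nu(f)(\omega) = \langle \nu, f \omega \rangle .
\]
Choose $\nu$ so that $m_\nu$ has the largest possible rank. Let $f \in \ker m_\nu$, and let $\omega$ annihilate the image of $m_\nu$. If $\langle \nu', f\omega \rangle \neq 0$ for some $\nu'$, then $m_{\nu + t \nu'}$ would have larger rank for small $t \neq 0$. Hence $f \omega = 0$, and so $f = 0$ or $\omega = 0$. Thus $m_\nu$ is injective or surjective, and
\[
h^0(\mathfrak{n} K) = h^0(K^{-1}(D)) + 1 + \big( \dim F - h^1(K^{-1}(D)) \big)_+ = \max \{ 1, \ \dim F + \delta - 3g + 4 \} . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:components}
In rank three, the irreducible components of the stable wobbly locus correspond bijectively to the integers $x \equiv -d \pmod 3$ with $|x| \leq g$, together with the pairs $\delta_1, \delta_2 \geq 0$ that satisfy $\delta_1 - \delta_2 \equiv d \pmod 3$ and \eqref{eqn:pentagon}.
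\end{theorem}

\begin{proof}
The strata with $\phi \neq 0$ are the $\Sigma(1,x)$ and the $\Sigma_{\delta_1,\delta_2}$. By Lemma \ref{lem:conormal} we must select those whose image has codimension one. For $\Sigma(1,x)$, Theorem \ref{thm:square-zero} gives the condition $|x| \leq g$. For $\Sigma_{\delta_1,\delta_2}$, Theorem \ref{thm:regular} gives the inequalities \eqref{eqn:pentagon} together with $\delta \leq 3g-4$. The last of these is redundant, because the first two inequalities in \eqref{eqn:pentagon} imply $3 \delta \leq 8g - 8 < 9g-9$.
\end{proof}

\begin{remark}
For $g = 2$ and $d = 0$ the components are $Z(1,0)$, $Z_{0,0}$ and $Z_{1,1}$. For $g = 2$ and $d = 1$ they are $Z(1,-1)$, $Z(1,2)$, $Z_{1,0}$ and $Z_{0,2}$. For large $g$ the pentagon \eqref{eqn:pentagon} has area $\frac{21}{8} g^2 + O(g)$, and the congruence selects a third of its lattice points. This gives the count stated in the introduction.
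\end{remark}

\section{Classes of the rank one components}\label{sec:classes}

Let $n \geq 3$, $x \equiv -d \pmod n$ and $|x| \leq g$. By Theorem \ref{thm:square-zero}, $Z(1,x)$ is a divisor. It is invariant under tensoring by $\Pic^0(C)$, so its stable points of determinant $\xi$ have as their closure a reduced divisor $W_x \subset SU_C(n,\xi)$. We compute its degree on a curve by counting the singular points in a family of hypersurfaces.

\subsection{A test curve}

By Lemma \ref{lem:conormal}, the representable map $\Sigma(1,x)/\mathbb{C}^* \to Z(1,x)$, where $\mathbb{C}^*$ scales $\phi$, is generically injective. Its source is smooth and irreducible, so it is an isomorphism over a dense open substack, which we can take to be smooth and invariant under $\Pic^0(C)$.

A field of rank one has a zero on $C$ exactly when $U$ has torsion. Since $\rk U = n - 2 > 0$, this is a proper closed condition on each $\Sigma(1,x')$. It is invariant under scaling, so the bundles carrying such a field have codimension at least two.

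The strictly semistable locus of $SU_C(n,\xi)$ also has codimension at least two. A general complete intersection curve $T \subset SU_C(n,\xi)$ therefore avoids these two loci, and meets $W_x$ transversely within the open substack above. By Tsen's theorem there is a universal bundle $\mathcal{E}$ on $C \times T$.

Replacing $T$ by a finite cover, unramified over $W_x$, multiplies both $W_x \cdot T$ and $\Theta \cdot T$ by its degree. After such a base change and a twist we may assume that $\det \mathcal{E}$ is the pullback of $\xi$. Put $k = c_2(\mathcal{E})$. Drezet and Narasimhan \cite{DrezetNarasimhan} proved that $SU_C(n,\xi)$ is locally factorial, with Picard group $\mathbb{Z} \Theta$ and anticanonical class $2 \gcd(n,d) \Theta$. By Grothendieck--Riemann--Roch, the anticanonical degree of $T$ is $c_2(\End \mathcal{E}) = 2nk$. Hence
\begin{equation}\label{eqn:theta-degree}
\Theta \cdot T = \frac{nk}{\gcd(n,d)} .
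\end{equation}

\subsection{The intersection as a top Chern class}

Let $J$ be the component of $\Pic(C)$ that parametrises the line bundles $Q$ with $\chi(E,Q) = x$. Let $\mathcal{Q}$ be a Poincar\'e bundle, normalised at a point of $C$. Represent the derived pushforward of $\mathcal{E}^* \otimes \mathcal{Q}$ to $T \times J$ by a map of vector bundles $\gamma : F^0 \to F^1$. At a point $(t,Q)$,
\[
\ker \gamma = \Hom(E_t, Q), \qquad \ker \gamma^T = \Hom(Q, E_t K) .
\]
Let $Y = \mathbb{P}(F^0) \times_{T \times J} \mathbb{P}((F^1)^*)$ be the product of the bundles of lines, with hyperplane classes $h_1$ and $h_2$.

\begin{lemma}\label{lem:chern}
The intersection number is
\[
W_x \cdot T = \int_Y (h_1 + h_2)^{g-1} \, c_{top} \big( F^1(h_1) \big) \, c_{top} \big( (F^0)^*(h_2) \big) .
\]
\end{lemma}

\begin{proof}
The formula $([a],[b]) \mapsto \langle b, \gamma a \rangle$ defines a section of $\mathcal{O}(h_1 + h_2)$. Its first jet relative to $T$ is a section of the bundle of relative principal parts, whose rank is $\dim Y$.

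The vanishing of the section and of its derivatives along the two projective spaces gives the equations $\gamma a = 0$ and $\gamma^T b = 0$. The derivative of $\gamma$ in a direction $\zeta \in H^1(\mathcal{O}_C)$ of $J$ induces cup product with $\zeta$ from $\ker \gamma$ to the cokernel of $\gamma$. The remaining equations therefore say that $a \circ b = 0$ in $H^0(K)$. So the zero scheme of the jet parametrises the tuples $(t,Q,[a],[b])$ with
\[
a : E_t \to Q, \qquad b : Q \to E_t K, \qquad a \circ b = 0 .
\]
For such a tuple, $b \circ a$ is a field of rank one and square zero. By the choice of $T$ it has no zeros, and in particular $a$ is surjective. The zero scheme is thus the fibre product of $T$ with $\Sigma(1,x)/\mathbb{C}^*$ over $\Bun_{n,d}$. This consists of $W_x \cdot T$ reduced points.

By the two Euler sequences and the triviality of $\Omega_J$, the class of the bundle of principal parts in $K$-theory is
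\[
(g-1) \, \mathcal{O}(h_1 + h_2) + F^1(h_1) + (F^0)^*(h_2) .
\]
Its top Chern class is the integrand in the statement.
\end{proof}

\begin{theorem}\label{thm:class}
The class of $W_x$ is $\gcd(n,d) \, n^{g-1} \binom{2g}{g+x} \, \Theta$.
\end{theorem}

\begin{proof}
Put $F = F^0 - F^1$, a virtual bundle of rank $x$. The projective bundle formula shows that $h_1^i \, c_{top}(F^1(h_1))$ pushes forward to $c_{i+1-x}(-F)$ on $T \times J$. Likewise, $h_2^j \, c_{top}((F^0)^*(h_2))$ pushes forward to $c_{j+1+x}(F^*)$. Lemma \ref{lem:chern} then gives
\[
W_x \cdot T = \sum_{i=0}^{g-1} \binom{g-1}{i} \int_{T \times J} c_{i+1-x}(-F) \, c_{g-i+x}(F^*) .
\]

Let $\theta$ be the theta class on $J$ and let $\tau$ be the class of a point of $T$. Grothendieck--Riemann--Roch and the standard formula for $c_1(\mathcal{Q})$ (see \cite[Ch. VIII]{ACGH}) give
\[
\operatorname{ch}(F) = x - \omega, \qquad \text{where } \omega = n \theta + k \tau .
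\]
There are no terms of higher degree, so $c(-F) = c(F^*) = e^{\omega}$. Since $\theta^g = g!$, we have $\omega^{g+1} = (g+1)! \, k n^g$. Vandermonde's identity now gives
\[
W_x \cdot T = k n^g \sum_{i=0}^{g-1} \binom{g-1}{i} \binom{g+1}{g+x-i} = k n^g \binom{2g}{g+x} .
\]
Dividing by \eqref{eqn:theta-degree} proves the theorem.
\end{proof}

\begin{remark}
The case $g = 2$, $n = 3$, $d = x = 0$ can be compared with classical geometry. Here $W_0$ is the locus of bundles whose theta divisor in $\Pic^1(C)$ is singular, and the theorem gives the class $54 \, \Theta$. This agrees with the degree $3 \cdot (3\theta)^2 = 54$ of the discriminant of $|3\theta|$ on a principally polarised abelian surface.
\end{remark}

\end{document}
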